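# Smooth models of quiver moduli without the slice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Reineke proved that the Hilbert–Chow morphism of a framed quiver moduli space is étale locally trivial over each Luna stratum, with fibre a nilpotent noncommutative Hilbert scheme. Their proof rests on Luna's slice theorem. We give a short direct proof using one explicit functor, the five lemma and the theorem on formal functions. We also give short proofs of their Betti number formula and their cell decomposition.

## 1. Results and earlier proofs

We work over $\mathbb C$. Let $Q$ be a finite quiver with vertex set $I$ and Euler form $\langle\, ,\rangle$. Oriented cycles are allowed. Fix a linear form $\theta:\mathbb Z^I\to\mathbb Z$.

Let $\mathcal A$ be the category of representations $M$ with $\theta(M)=0$ and $\theta(W)\le0$ for all subrepresentations $W$. It is abelian and closed under extensions, and its simple objects are the stable representations. Semistability of slope $\mu$ for a stability $\Theta$, as in [ER], is the case where $\theta$ is a positive multiple of $\Theta-\mu\dim$.

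For $d,n\in\mathbb N^I$ put
$$R_d=\bigoplus_{\alpha:i\to j}\operatorname{Hom}(\mathbb C^{d_i},\mathbb C^{d_j}),\qquad B_d=\bigoplus_i\operatorname{Hom}(\mathbb C^{n_i},\mathbb C^{d_i}),\qquad G_d=\prod_i GL_{d_i}.$$
A pair $(M,f)\in R_d\times B_d$ is *stable* if $M\in\mathcal A$ and no proper subobject of $M$ in $\mathcal A$ contains $\operatorname{im}f$. For $\theta(d)=0$, the *smooth model* $X=X_d$ is the space of stable pairs modulo $G_d$. Forgetting $f$ gives the Hilbert–Chow morphism $\pi:X\to Y$ to the moduli space of semistable representations.

Let $y\in Y$ be the class of $\bigoplus_{k=1}^sU_k^{z_k}$, where $z_k\geq1$ and the $U_k$ are pairwise non-isomorphic stable representations of dimension vectors $d^k$. The *Luna stratum* $S_\xi\ni y$ consists of the points with the same numerical data $\xi=(d^k,z_k)_k$.

The *local quiver* $Q'$ has vertices $1,\dots,s$ and $\delta_{kl}-\langle d^k,d^l\rangle$ arrows $k\to l$. Let $\pi':X'\to Y'$ be the Hilbert–Chow morphism for $Q'$ with stability $0$, dimension vector $z$ and framing vector $n'_k=n\cdot d^k$. Write $0\in Y'$ for the class of the representation with all arrows zero, and put $N=\pi'^{-1}(0)$.

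The main structure theorem of [ER] is their Theorem 4.1. It is part (1) of the following statement.

**Theorem A.**

1. We have $\pi^{-1}(y)\cong N$, and $\pi^{-1}(S_\xi)\to S_\xi$ is étale locally trivial with fibre $N$.
2. There are an open neighbourhood $V$ of $0$ in $Y'$ and an étale map $\phi:V\to Y$ with $\phi(0)=y$, such that $X\times_YV\cong\pi'^{-1}(V)$ over $V$.

Here $S_\xi$ is reduced and preimages are scheme-theoretic. The version for reduced preimages follows at once.

For the second result put $a_d=q^{-\langle d,d\rangle}\prod_i\prod_{j=1}^{d_i}(1-q^{-j})^{-1}$. Give a decomposition $d=d^1+\dots+d^r$ into nonzero dimension vectors the weight
$$w(d^*)=(-1)^{r-1}q^{-\sum_{k<l}\langle d^l,d^k\rangle}a_{d^1}\cdots a_{d^r}.$$
Set $P_0=1$. For $d\ne0$ with $\theta(d)=0$, let $P_d$ be the sum of the $w(d^*)$ over the decompositions with $\theta(d^1+\dots+d^k)>0$ for all $1\le k<r$. Put $P_X=\sum_j\dim H_c^j(X,\mathbb Q)\,q^{j/2}$.

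**Theorem B** ([ER, Theorem 5.2]). With the product $t^dt^e=q^{-\langle d,e\rangle}t^{d+e}$, and with sums over all $d$ such that $\theta(d)=0$,
$$\sum_dP_{X_d}t^d=\Big(\sum_dP_dt^d\Big)^{-1}\sum_dq^{n\cdot d}P_dt^d.$$

Compact supports, omitted in [ER], are needed when $Q$ has cycles. For one loop and $d=n=1$, we have $X=\mathbb A^1$ and the formula gives $q$. The third result, the cell decomposition for $\theta=0$, is Theorem C in §7.

### Earlier proofs

Engel and Reineke prove Theorem A(1) by applying the strong form of Luna's slice theorem [Lu] to a degenerate framed stability condition, using [ALB]. They then compare subrepresentations across the slice isomorphism. Meinhardt's generalization [Me, Theorem 7.4] also uses Luna's theorem. Mozgovoy and Reineke [MR] identify individual fibres categorically, through nilpotent representations of the Ext-quiver. I know of no earlier proof of the local triviality that avoids the slice theorem.

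The proof of Theorem B in [ER] uses Hall algebras over finite fields, the resolved Harder–Narasimhan recursion [Re], and purity of Frobenius. A wall-crossing treatment is in [Mo]. The simplest proof of Theorem C that I know is in [FM].

### What is new

The statements are known, and A(2) is what the slice method also leads to. The main contribution is the proof of Theorem A, which reverses the usual order of argument. We first compare the *smooth* spaces $X'$ and $X$, where étaleness is a statement about $\operatorname{Ext}^1$. We then descend to the singular spaces $Y'$ and $Y$. No slice theorem, closed-orbit analysis or prior knowledge of Luna strata is used. In particular, the local description of $Y$ in [ALB] becomes a consequence instead of an input.

Sections 6 and 7 are independent of that proof and streamline known methods. We use no result of [ER]. We do not treat its non-emptiness criterion or its multipartition combinatorics.

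## 2. Standard facts

We use the construction of quiver moduli by geometric invariant theory [Ki, Mu]. The space $Y$ is a good quotient $p:R_d^{ss}\to Y$ of the open semistable locus. Thus $\mathcal O_Y=(p_*\mathcal O)^{G_d}$, and $p$ maps closed invariant sets to closed sets. Two points have the same image exactly when they have the same composition factors in $\mathcal A$. Moreover, $Y$ is projective over $\operatorname{Spec}\mathbb C[R_d]^{G_d}$.

A pair is a representation of dimension $(d,1)$ of the quiver $\hat Q$ obtained by adding a vertex $\infty$ and $n_i$ arrows $\infty\to i$. Write $|e|=\sum e_i$ and set
$$\hat\theta(e,\epsilon)=(|d|+1)\theta(e)-|e|+\epsilon|d|.$$
This form vanishes at $(d,1)$ and at no smaller nonzero vector. At such a smaller vector it is negative exactly when $\theta(e)\le0$ (if $\epsilon=0$) or $\theta(e)<0$ (if $\epsilon=1$). So stable pairs, $\hat\theta$-stable pairs and $\hat\theta$-semistable pairs coincide.

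Hence $X$ is projective over $\operatorname{Spec}\mathbb C[R_d\times B_d]^{G_d}$. The action of $G_d$ on stable pairs is free and proper, so they form a principal $G_d$-bundle over $X$ [Mu, Proposition 0.9]. In particular $X$ is smooth.

**Lemma 1.** The map $\pi$ is projective. If $n_i>d_i$ for all $i$, then $\pi_*\mathcal O_X=\mathcal O_Y$.

*Proof.* The scalars in $G_d$ fix $R_d$ and scale $B_d$. So, for every invariant open set $O\subset R_d$, the invariant functions on $O\times B_d$ are those on $O$. Taking $O=R_d$ shows that $X$ and $Y$ are projective over the same affine variety, so $\pi$ is projective.

A pair with $M\in\mathcal A$ and all $f_i$ surjective is stable. If $n_i>d_i$ for all $i$, the unstable pairs therefore have codimension at least two in $R_d^{ss}\times B_d$, and regular functions extend across them. Now take $O$ to be the preimage of an arbitrary open subset of $Y$. ∎

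For representations $M,M'$ of any quiver, let $C(M,M')$ be the complex
$$\bigoplus_i\operatorname{Hom}(M_i,M'_i)\xrightarrow{\ \delta\ }\bigoplus_{\alpha:i\to j}\operatorname{Hom}(M_i,M'_j),\qquad(\delta g)_\alpha=g_jM_\alpha-M'_\alpha g_i,$$
in degrees $0$ and $1$. Its cohomology groups are $\operatorname{Hom}(M,M')$ and $\operatorname{Ext}^1(M,M')$. A cochain $c\in C^1$ represents the extension $\left(\begin{smallmatrix}M'&c\\0&M\end{smallmatrix}\right)$.

For $M=M'$, the map $\delta$ is the derivative of the group action. Hence, for a stable pair $x$,
$$T_xX=\operatorname{Ext}^1_{\hat Q}(x,x).\tag{1}$$
The summand of $C^0$ at $\infty$ does not enlarge the image of $\delta$, because $\delta(\mathrm{id})=0$.

Finally, we use the theorem on formal functions [Ha, III.11.1] in the following form. If $\pi:X\to Y$ is projective with $\pi_*\mathcal O_X=\mathcal O_Y$, and $\mathcal J$ is the ideal of the reduced fibre over $y$, then
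$$\widehat{\mathcal O}_{Y,y}=\varprojlim_r H^0(X,\mathcal O_X/\mathcal J^r).\tag{2}$$

## 3. The functor

Let $U_1,\dots,U_s$ be representations of any quiver with $\dim\operatorname{Hom}(U_k,U_l)=\delta_{kl}$. Choose cochains $\eta_a\in C^1(U_k,U_l)$ representing a basis of $\operatorname{Ext}^1(U_k,U_l)$. Regard the indices $a$ as the arrows $k\to l$ of a new quiver, the *Ext-quiver*. For the stable summands of $y$, this is $Q'$.

For a representation $Z$ of the Ext-quiver define
$$(FZ)_i=\bigoplus_kU_{k,i}\otimes Z_k,\qquad(FZ)_\alpha=\sum_kU_{k,\alpha}\otimes1+\sum_a\eta_{a,\alpha}\otimes Z_a,$$
and on morphisms put $Fg=\sum_k1\otimes g_k$. This functor is exact. It sends the vertex simple $E_k$, on which all arrows act as zero, to $U_k$. Call $Z$ *nilpotent* if it has a filtration with factors among the $E_k$.

The formula for $FZ$ is the usual normal space to an orbit, read as a functor. The equivalence below is of a classical kind, going back to Gabriel and to Ringel [Ri]; compare [MR] and [To, §6].

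**Lemma 2.** For nilpotent $Z,W$, the map
$$F^\bullet:C(Z,W)\to C(FZ,FW),\qquad F^0g=\sum_k1\otimes g_k,\qquad F^1c=\sum_a\eta_a\otimes c_a,$$
is a quasi-isomorphism. Every representation filtered by the $U_k$, with multiplicities $z_k$, is isomorphic to $FZ$ for a nilpotent $Z$ of dimension vector $z$.

*Proof.* In $\delta F^0g$ the terms involving $U_{k,\alpha}$ cancel. What remains is
$$\sum_{a:k\to l}\eta_a\otimes(g_lZ_a-W_ag_k)=F^1\delta g.$$
So $F^\bullet$ is a chain map. It is natural in $Z$ and $W$, and both complexes are exact functors of each variable. For $Z=E_k$ and $W=E_l$, it is a quasi-isomorphism by the hypothesis on Hom and the choice of the $\eta_a$. The five lemma and induction on $\dim Z+\dim W$ give the first claim.

In particular, every extension of $FZ$ by $FW$ is represented by some $F^1c$, so its middle term is $F\left(\begin{smallmatrix}W&c\\0&Z\end{smallmatrix}\right)$. The second claim follows by induction on the length of the filtration. ∎

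## 4. Descent along a fibre

**Lemma 3.** Consider a commutative square of complex varieties
$$\begin{array}{ccc}X'&\xrightarrow{\ \Phi\ }&X\\ {\scriptstyle\pi'}\downarrow&&\downarrow{\scriptstyle\pi}\\ Y'&\xrightarrow{\ \phi\ }&Y\end{array}$$
with $\pi,\pi'$ projective and $\phi(y')=y$. Suppose that $\Phi$ is étale at every point of $\pi'^{-1}(y')$ and maps this set bijectively onto $\pi^{-1}(y)$.

(a) If $\pi_*\mathcal O_X=\mathcal O_Y$ and $\pi'_*\mathcal O_{X'}=\mathcal O_{Y'}$, then $\phi$ is étale at $y'$.

(b) If $\phi$ is étale at $y'$, then the square is Cartesian over a neighbourhood of $y'$.

*Proof.* (a) On the reduced fibre over $y'$, the map $\Phi$ is proper, injective, and injective on tangent spaces. It is therefore a closed immersion, and it identifies the two reduced fibres. Being étale, $\Phi$ also identifies their infinitesimal neighbourhoods of every order. By (2), the map $\widehat{\mathcal O}_{Y,y}\to\widehat{\mathcal O}_{Y',y'}$ is an isomorphism.

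(b) Shrink $Y'$ so that $\phi$ and $\Phi$ are étale. This is possible because $\pi'$ is proper. Then $X'\to X\times_YY'$ is étale and proper, hence finite étale. Its degree is locally constant and equals one over $y'$. The locus where the degree is not one has closed image in $Y'$, since $\pi$ is proper. Remove that image. ∎

## 5. Proof of Theorem A

Apply §3 to the stable summands $U_k$ of $y$. Let $R'_z$ and $G'_z$ be the representation space and group for $(Q',z)$. Then $F:R'_z\to R_d$ is an affine-linear map, equivariant for the homomorphism $g\mapsto Fg$.

**Step 1: the map $\phi$.** Consider two conditions on $Z\in R'_z$:

- $FZ$ is semistable;
- $F^\bullet:C(Z,Z)\to C(FZ,FZ)$ is a quasi-isomorphism.

Both are invariant and open; the second says that the mapping cone is exact. Both hold for nilpotent $Z$, that is, over $0\in Y'$. As the quotient map sends closed invariant sets to closed sets, both hold over an open neighbourhood $V$ of $0$. Thus $F$ induces $\phi:V\to Y$ with $\phi(0)=y$, and
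$$\operatorname{End}Z\cong\operatorname{End}FZ\quad\text{for all $Z$ over $V$.}\tag{3}$$
Note that $\phi$ does not depend on $n$.

**Step 2: the map $\Phi$.** Apply §3 again, now to $\hat Q$ and the representations $U_1,\dots,U_s,U_\infty$, where $U_\infty$ is the vertex simple at $\infty$. Keep the $\eta_a$ already chosen. We have $\dim\operatorname{Ext}^1(U_\infty,U_k)=n\cdot d^k=n'_k$ and $\operatorname{Ext}^1(-,U_\infty)=0$. So the new Ext-quiver is $Q'$ framed by $n'$, and $F$ sends a pair $(Z,h)$ to a pair $(FZ,f)$.

By Lemma 2, $F$ gives a bijection between isomorphism classes of

- pairs $(Z,h)$ with $Z$ nilpotent of dimension $z$, and
- pairs $(M,f)$ with $M\in p^{-1}(y)$.

Such a pair $(M,f)$ is unstable exactly when $\operatorname{im}f$ lies in a maximal subobject of $M$ in $\mathcal A$. Equivalently, $\operatorname{Hom}((M,f),U_k)\ne0$ for some $k\le s$. Likewise, $(Z,h)$ is unstable exactly when $\operatorname{Hom}((Z,h),E_k)\ne0$ for some $k\le s$. Lemma 2 identifies these Hom spaces. Hence $F$ gives a bijection $N\to\pi^{-1}(y)$.

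Stability is open and $\pi'$ is proper. So, after shrinking $V$, the functor $F$ induces a morphism $\Phi:\pi'^{-1}(V)\to X$ over $\phi$. The linear part of $F$ is $F^1$. By (1), the differential of $\Phi$ at $x\in N$ is therefore
$$H^1(F^\bullet):\operatorname{Ext}^1(x,x)\to\operatorname{Ext}^1(Fx,Fx).$$
This is bijective by Lemma 2. Since $X'$ and $X$ are smooth, $\Phi$ is étale along $N$.

**Step 3: the local model.** First take $n_i=d_i+1$. For each $k$, choose $i$ with $d^k_i>0$. Then $n'_k\ge n_i>d_i\ge z_k$. So Lemma 1 applies to both $\pi$ and $\pi'$, and Lemma 3(a) shows that $\phi$ is étale at $0$.

Since $\phi$ does not depend on $n$, Lemma 3(b) now applies to *every* $n$. This proves A(2), and hence $\pi^{-1}(y)\cong N$. Choose $V$ so that A(2) holds both for the given $n$ and for $n_i=d_i+1$.

**Step 4: the stratum.** Let $T\subset R'_z$ be the vector space of $G'_z$-fixed points. At these points each loop $a$ acts by a scalar $t_a$ and all other arrows vanish. The traces of the loops show that $T$ embeds in $Y'$ as a closed subvariety. We claim that, after shrinking $V$,
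$$\phi^{-1}(S_\xi)=T\cap V.\tag{4}$$

For $t\in T$ we have $Ft=\bigoplus_kU_k(t)^{z_k}$, where $U_k(t)=U_k+\sum_{a:k\to k}t_a\eta_a$. For $t$ near $0$ the $U_k(t)$ are stable, and there are no nonzero maps between those with different indices. This gives the inclusion $\supset$.

Conversely, let $\phi(v)\in S_\xi$ be represented by the polystable representation $M$. For $n_i=d_i+1$, the representation $M$ has a stable framing. By the Cartesian square of Step 3, $M\cong FZ$ for some $Z$ over $v$. By (3),
$$\dim\operatorname{End}Z=\dim\operatorname{End}M=\sum_kz_k^2=\dim G'_z.$$
So $G'_z$ fixes $Z$, and $v\in T$. This proves (4).

Since $\phi$ is open, (4) shows that $S_\xi\cap\phi(V)$ is closed in $\phi(V)$. Thus $S_\xi$ is locally closed. The scheme $V\times_YS_\xi$ is étale over $S_\xi$, hence reduced, so it equals $T\cap V$. Therefore $T\cap V\to S_\xi$ is an étale neighbourhood of $y$, and by A(2) it pulls $\pi$ back to $\pi'^{-1}(T\cap V)\to T\cap V$.

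Finally, adding scalars to loops commutes with $G'_z$ and does not change subrepresentations. So $T$ acts on $X'$ and $Y'$ by translation, and $\pi'$ is equivariant. Hence
$$T\times N\to\pi'^{-1}(T),\qquad(t,x)\mapsto x+t,$$
is an isomorphism over $T$, with inverse $x\mapsto(\pi'(x),\,x-\pi'(x))$. This is the required trivialization. ∎

For stable $y$ we have $s=z_1=1$, and the fibre is $N=\mathbb P^{n\cdot d-1}$.

## 6. Proof of Theorem B

We use the equivariant method of Atiyah–Bott [AB] and Kirwan [Kw]. For semistable representations, the stratification below also appears in [Fr]. One two-step filtration, used twice, gives both the framed identity and the explicit formula for $P_d$.

For a smooth equidimensional $G_d$-variety $\Omega$ put
$$[\Omega]=q^{\dim\Omega-\dim G_d}\sum_j\dim H^j_{G_d}(\Omega,\mathbb Q)\,q^{-j/2}.$$
Then $[R_d]=a_d$. By Poincaré duality on $X_d$, the variety of stable pairs has class $P_{X_d}$.

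Let $\mathcal C$ be either $\mathcal A$ or the category of all representations, and let $\mathcal C_d\subset R_d$ be the corresponding open set. Define two further open sets:

- $\mathcal T_d\subset\mathcal C_d\times B_d$ consists of the pairs $(M,f)$ with $\theta(W)<\theta(M)$ for all proper subrepresentations $W\supset\operatorname{im}f$;
- $\mathcal F_d\subset\mathcal C_d$ consists of the $M$ with $\theta(W)\le0$ for all subrepresentations $W$.

**Lemma 4.** $\displaystyle\sum_dq^{n\cdot d}[\mathcal C_d]t^d=\Big(\sum_d[\mathcal F_d]t^d\Big)\Big(\sum_d[\mathcal T_d]t^d\Big)$.

*Proof.* Let $(M,f)\in\mathcal C_d\times B_d$. Among the subrepresentations containing $\operatorname{im}f$, choose one maximizing $\theta$, and of least dimension subject to that. Call it the *core* $W$. Then $(W,f)\in\mathcal T$ and $M/W\in\mathcal F$. (If $\mathcal C=\mathcal A$, the maximum is $0$, so $W$ and $M/W$ lie in $\mathcal A$.)

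Conversely, these two properties imply, for every subrepresentation $W'\supset\operatorname{im}f$,
$$\theta(W')=\theta(W'\cap W)+\theta((W'+W)/W)\le\theta(W),$$
with equality only if $W'\supset W$. So the core is unique and is characterized by the two properties. Moreover,
$$\text{every morphism $g:W\to M/W$ with $gf=0$ is zero.}\tag{5}$$
Otherwise $\theta(\operatorname{im}g)=\theta(W)-\theta(\ker g)>0$.

Order the vectors $e\le d$ by decreasing $\theta(e)$, then by increasing $|e|$, breaking ties arbitrarily. Let $\Omega_e\subset\mathcal C_d\times B_d$ be the open set of pairs with no subrepresentation that contains $\operatorname{im}f$ and has dimension vector earlier than $e$. On $\Omega_e$, a subrepresentation of dimension $e$ containing $\operatorname{im}f$ must be the core. Let $\Sigma_e\subset\Omega_e$ be the set of pairs that have one. Then $\Omega_e\setminus\Sigma_e$ is the next open set in the sequence, or is empty if $e$ is last.

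Let $H\subset G_d$ be the parabolic subgroup preserving the standard graded subspace of dimension $e$. Let $\Delta$ be the variety of block triangular pairs with framing in that subspace and diagonal part in $\mathcal T_e\times\mathcal F_{d-e}$. Then $G_d\times^H\Delta$ parametrizes the pairs in $\Omega_e$ together with a subrepresentation $W\supset\operatorname{im}f$ of dimension $e$.

Its projection to $\Omega_e$ is therefore proper and injective. The kernel of the differential consists of the maps in (5), so it is zero. Thus $\Sigma_e\cong G_d\times^H\Delta$ is smooth and closed in $\Omega_e$.

Contracting the off-diagonal blocks gives
$$H^*_{G_d}(\Sigma_e)=H^*_{G_e\times G_{d-e}}(\mathcal T_e\times\mathcal F_{d-e}).$$
Those blocks contribute $-\langle d-e,e\rangle$ to $\dim\Delta-\dim H$. Hence
$$[\Sigma_e]=q^{-\langle d-e,e\rangle}[\mathcal F_{d-e}][\mathcal T_e].$$

Now we apply the Atiyah–Bott argument. The scalars of $G_{d-e}$ fix the block diagonal pairs. They act with weight one on the normal spaces to $\Sigma_e$ there, since these are quotients of $C^1(W,M/W)\oplus B_{d-e}$. Restriction to a maximal torus is injective on rational equivariant cohomology. After this restriction, the Euler class of the normal bundle is a monic polynomial in the equivariant parameter of these scalars. (For $e=d$ it is $1$.) So it is not a zero divisor.

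The Gysin map of $\Sigma_e\subset\Omega_e$ is therefore injective, which gives $[\Omega_e]=[\Sigma_e]+[\Omega_e\setminus\Sigma_e]$. Sum over $e$ and use $[\mathcal C_d\times B_d]=q^{n\cdot d}[\mathcal C_d]$. ∎

For $\mathcal C=\mathcal A$, we have $\mathcal F_d=R_d^{ss}$, and $\mathcal T_d$ is the variety of stable pairs. So Lemma 4 is Theorem B, provided that $[R^{ss}_d]=P_d$.

To prove this last identity, apply Lemma 4 to all representations, with $n=0$. Put $A_d=a_dt^d$, and let $K_d$ be the degree $d$ term of $(\sum_e[\mathcal T_e]t^e)^{-1}$. Then $K_0=1$ and
$$[\mathcal F_d]t^d=K_d+\sum_{e<d}A_{d-e}K_e.\tag{6}$$
For $e\neq0$, the set $\mathcal T_e$ is empty unless $\theta(e)>0$. Hence also $K_e=0$ unless $e=0$ or $\theta(e)>0$.

If $\theta(d)>0$, then $\mathcal F_d$ is empty, so (6) gives $K_d=-\sum_{e<d}A_{d-e}K_e$. If $\theta(d)=0$ and $d\neq0$, then $K_d=0$ and $\mathcal F_d=R_d^{ss}$. Repeated substitution in (6) yields
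$$[R_d^{ss}]t^d=\sum(-1)^{r-1}A_{d^r}\cdots A_{d^1}=P_dt^d,$$
where the sum runs over the decompositions whose proper partial sums have $\theta>0$. This proves Theorem B. ∎

Only integer powers of $q$ occur, so the odd cohomology of $X_d$ vanishes.

The closed formula [ER, Theorem 5.4] also follows. With $P=\sum P_dt^d$, write the right side of Theorem B as $1+\sum_{m\ge0}(1-P)^m\sum_d(q^{n\cdot d}-1)P_dt^d$. For $d\neq0$ this gives
$$P_{X_d}=\sum\big(q^{n\cdot(d^1+\dots+d^{k_0})}-1\big)\,w(d^*).$$
The sum is over the decompositions all of whose partial sums have $\theta\ge0$, and $k_0\geq1$ is the first index with equality. The arXiv version of [ER] has an extra factor $1/(q-1)$; the case $X=\mathbb P^{n-1}$ shows that it should be omitted.

## 7. The cell decomposition

Let $\theta=0$. The nontrivial paths in $\hat Q$ starting at $\infty$ form a forest whose roots are the framing arrows. Order them totally so that every path precedes its extensions, for example lexicographically as in [ER]. At a point $(M,f)\in X$, each path $u$ gives a vector $v_u\in M$.

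Consider the subforests $S$, closed under predecessors, with $d_i$ paths ending at each vertex $i$. Write $S<S'$ if the least element of their symmetric difference lies in $S$. Let $\partial S$ consist of the paths outside $S$ that are roots or have their parent in $S$.

Let $U_S\subset X$ be the open set where $(v_u)_{u\in S}$ is a basis of $M$. Let $Z_S\subset U_S$ be defined by
$$v_c\in\operatorname{span}(v_u:u\in S,\ u<c)\quad\text{for all }c\in\partial S.$$

**Theorem C** ([ER, Theorem 7.7 and Corollary 7.8]). We have $Z_S=U_S\setminus\bigcup_{S'<S}U_{S'}$. The $Z_S$ are affine spaces and form a cell decomposition of $X$.

Franzen and Mozgovoy [FM] give a greedy algorithm for monomial orders. They treat general orders, including the lexicographic one, by a separate basis-extension argument. Restricting the greedy algorithm to children of accepted paths makes that argument unnecessary. The other steps below are as in [FM].

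*Proof.* Fix $x=(M,f)\in X$. Repeatedly examine the least unexamined path that is a root or a child of an accepted path. Accept it if its vector is independent of those already accepted. At most $|d|$ paths are accepted, so the process stops.

The span of the accepted vectors contains $\operatorname{im}f$ and is a subrepresentation, so it is $M$. Paths are examined in increasing order, because children exceed their parents. Hence $x\in Z_S$, where $S$ is the accepted forest. Thus the $Z_S$ cover $X$.

Suppose $x\in Z_S\cap U_{S'}$ with $S'<S$. The least element $c$ of the symmetric difference lies in $S'\cap\partial S$. So $v_c$ is a combination of the $v_u$ with $u\in S$ and $u<c$. All these $u$ lie in $S'$, which contradicts $x\in U_{S'}$. Together with the covering, this shows that $x\in Z_S$ exactly when $S$ is the least forest with $x\in U_S$.

On $U_S$, write $(M,f)$ in the basis $(v_u)_{u\in S}$. Each matrix column is either a prescribed basis vector or a freely chosen vector $v_c$ with $c\in\partial S$. So $U_S$ is an affine space and $Z_S$ is a coordinate subspace. The closed sets $X\setminus\bigcup_{S'<S}U_{S'}$ give the required filtration. ∎

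In [ER], two forests are compared at the first tree in which they differ, with the larger tree first and ties broken lexicographically. The theorem holds for that order too. Indeed, if $x\in Z_S$, the vectors from the first $j$ trees of $S$ span the subrepresentation generated by the first $j$ framing vectors. So if also $x\in U_{S'}$, the first differing tree cannot be larger in $S'$, and the proof above handles ties.

## References

- [AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983).
- [ALB] J. Adriaenssens, L. Le Bruyn, *Local quivers and stable representations*, arXiv:math/0010251.
- [ER] J. Engel, M. Reineke, *Smooth models of quiver moduli*, arXiv:0706.4306.
- [FM] H. Franzen, S. Mozgovoy, *Tautological bases of CoHA modules*, arXiv:2111.10114.
- [Fr] H. Franzen, *On the semi-stable CoHa and its modules arising from smooth models*, arXiv:1502.04327.
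- [Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [Kw] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton, 1984.
- [Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).
- [Me] S. Meinhardt, *Donaldson–Thomas invariants vs. intersection cohomology for categories of homological dimension one*, arXiv:1512.03343.
- [Mo] S. Mozgovoy, *Wall-crossing formulas for framed objects*, arXiv:1104.4335.
- [MR] S. Mozgovoy, M. Reineke, *Intersection cohomology of moduli spaces of vector bundles over curves*, arXiv:1512.04076.
- [Mu] D. Mumford, *Geometric Invariant Theory*, Springer, 1965.
- [Re] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, arXiv:math/0204059.
- [Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).
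- [To] Y. Toda, *Moduli stacks of semistable sheaves and representations of Ext-quivers*, arXiv:1710.01841.
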